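# A short proof that lower bound cluster algebras are normal and Cohen–Macaulay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muller, Rajchgot and Zykoski found a Gröbner basis for the relations of every lower bound cluster algebra. They showed that its initial complex is a vertex-decomposable ball or sphere, and that the algebra is Cohen–Macaulay and normal. We give a short proof of all these statements using only textbook commutative algebra. The proof works for the algebra generated by the $x_i$ and the $P_i/x_i$, where $P_1,\dots,P_n$ are arbitrary polynomials.

## 1. Introduction

Let $Q$ be an ice quiver on $[n]=\{1,\dots,n\}$. That is, $Q$ has no loops or directed 2-cycles, and some of its vertices are declared frozen. Put
$$p_i^+=\prod_{i\to j}x_j,\qquad p_i^-=\prod_{j\to i}x_j,$$
with one factor for each arrow. Let $P_i=p_i^++p_i^-$ if $i$ is unfrozen, and $P_i=1$ if $i$ is frozen. The *lower bound algebra* of $Q$ is the subalgebra of the Laurent polynomial ring generated by the $x_i$ and the $x_i'=P_i/x_i$.

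### Previous results

Berenstein, Fomin and Zelevinsky [BFZ] introduced these algebras. For acyclic $Q$ they showed that the polynomials $x_iy_i-P_i$ are a Gröbner basis of the ideal of relations, where $y_i$ stands for $x_i'$.

Muller, Rajchgot and Zykoski [MRZ] proved the following for every $Q$, and also for skew-symmetrizable exchange matrices.

1. The polynomials $x_iy_i-P_i$, together with one explicit polynomial for each vertex-minimal directed cycle of unfrozen vertices, form a Gröbner basis over $\mathbb Z$.
2. The initial ideal is the Stanley–Reisner ideal of a vertex-decomposable sphere if $Q$ is acyclic, and of a vertex-decomposable ball otherwise.
3. Over a field, the algebra is Cohen–Macaulay.
4. Over a field, the algebra is normal.

Their proof of (1) combines inclusion–exclusion with the acyclic case from [BFZ]. They prove (2) by inductively gluing balls. They deduce (3) from the topological criterion for Cohen–Macaulay face rings, by Gröbner degeneration.

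The hardest part is (4). It uses an adaptation of a normality criterion of Knutson–Lam–Speyer [KLS] and Knutson's results on Frobenius splitting [Kn]. It also uses the facts that acyclic lower bounds equal upper cluster algebras and that the latter are normal [BFZ, Mu1, Mu2].

I know of no other proof of (1), (3) or (4) for general $Q$. The balls in (2) are known independently as *Bier balls*, and Murai had noted their vertex-decomposability [Mur, Remark 1.8].

### What is new

Our proof uses none of these results and does not treat the acyclic case separately. It has four steps.

- The cycle relations are determinants, and one power series substitution shows that there are no further relations.
- An explicit homeomorphism takes the initial complex, when it is not a whole sphere, to a hemisphere.
- The algebra is a finite free module over an explicit polynomial subring.
- One Jacobian minor shows regularity in codimension one.

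The resulting theorem is also more general: the $P_i$ are arbitrary polynomials, and normality holds over every Noetherian normal domain.

Besides the division algorithm, we use three textbook facts.

**(T1)** A polynomial ring over a Cohen–Macaulay ring is Cohen–Macaulay. So is an algebra that is a finite free module over a Cohen–Macaulay ring [BH, §2.1].

**(T2)** Polynomial rings over a field $k$ are regular. If $\mathfrak p$ is a prime of a finitely generated $k$-domain $B$, then its residue field has transcendence degree $\operatorname{trdeg}_kB-\operatorname{ht}\mathfrak p$ over $k$ [E, Chapters 13 and 19].

**(T3)** A Cohen–Macaulay domain is normal if its localizations at height one primes are regular (Serre's criterion, [BH, §2.2]).

## 2. The theorem

Let $R$ be a domain with fraction field $k$, and let $P_1,\dots,P_n\in R[x]=R[x_1,\dots,x_n]$ be arbitrary. Put
$$x_i'=P_i/x_i,\qquad L=L_R=R[x_1,\dots,x_n,x_1',\dots,x_n']\subseteq R[x_1^{\pm1},\dots,x_n^{\pm1}].$$
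Let $K$ be the kernel of the map $R[x,y]\to L$ that fixes $x_i$ and sends $y_i$ to $x_i'$. It contains the polynomials
$$f_i=x_iy_i-P_i.$$

For $A\subseteq[n]$ write $x_A=\prod_{i\in A}x_i$ and $y_A=\prod_{i\in A}y_i$. For an $A\times A$ matrix $M$ over $R[x]$, put $D_A(M)=\det(\operatorname{diag}(y_i)_{i\in A}-M)$, with $D_\varnothing=1$. Expanding gives
$$D_A(M)=y_A+\sum_{B\subsetneq A}c_B\,y_B,\qquad c_B\in R[x].\tag{2.1}$$

Call a nonempty set $C\subseteq[n]$ **closed** if $P_i$ lies in the ideal $(x_j:j\in C)$ for every $i\in C$. Call a set **acyclic** if it contains no closed set.

For each closed $C$, choose a matrix $M^C$ over $R[x]$ with $P_i=\sum_{j\in C}M^C_{ij}x_j$ for all $i\in C$, and put
$$g_C=D_C(M^C).$$
Over the domain $L$, the matrix $\operatorname{diag}(x_i')_{i\in C}-M^C$ kills the nonzero vector $(x_j)_{j\in C}$. Its determinant therefore vanishes, so $g_C\in K$.

A monomial is **standard** if it is divisible by no $x_iy_i$ and by no $y_C$ with $C$ closed. Equivalently, for some acyclic $A$ it involves only the variables in
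$$F_A=\{y_i:i\in A\}\cup\{x_i:i\notin A\}.$$
Let $\Delta$ be the simplicial complex whose facets are these sets $F_A$.

Fix any monomial order in which each $y_i$ exceeds every monomial in the $x$'s. This includes all the orders of [MRZ]. The leading terms of $f_i$ and $g_C$ are then $x_iy_i$ and $y_C$.

**Theorem.**

**(a)** *The standard monomials form an $R$-basis of $L$. The $f_i$, together with the $g_C$ for minimal closed $C$, form a Gröbner basis of $K$. In particular they generate $K$, and the initial ideal of $K$ is the Stanley–Reisner ideal of $\Delta$.*

**(b)** *The complex $\Delta$ is vertex-decomposable. If there is no closed set, it is the boundary of the $n$-dimensional cross-polytope. Otherwise it is an $(n-1)$-ball.*

**(c)** *For all large $N$, the elements $\theta_i=x_i'-x_i^N$ are algebraically independent, and $L$ is a finite free module over $R[\theta_1,\dots,\theta_n]$. Hence $L$ is Cohen–Macaulay if $R$ is.*

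**(d)** *If $R$ is Noetherian and normal, for example a field or $\mathbb Z$, then $L$ is normal.*

Section 4 checks that this specializes to the results of [MRZ].

## 3. Proof

Parts (a) and (d) both rest on the following observation.

**Lemma.** *Let $\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n$ lie in a field extension of $k$ and satisfy $\xi_i\eta_i=P_i(\xi)$ for all $i$. Let $Z=\{i:\xi_i=0\}$. Then $\operatorname{trdeg}_k k(\xi)\le n-|Z|$. If equality holds, then $Z$ is empty or closed.*

*Proof.* The $n-|Z|$ elements $\xi_j$ with $j\notin Z$ generate $k(\xi)$, which gives the inequality. If equality holds, they are algebraically independent. For $i\in Z$ we have $P_i(\xi)=0$. So $P_i$ becomes the zero polynomial when the $x_j$ with $j\in Z$ are set to zero. That is, $P_i\in(x_j:j\in Z)$. ∎

### (a) The basis and the relations

Division by the listed monic polynomials shows that the standard monomials span $L$. It suffices to prove that they are linearly independent in $L$. Every element of $K$ then has remainder zero, which is the Gröbner basis property.

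Suppose that $f\in K$ is a nonzero linear combination of standard monomials. Write $f=f^{(0)}+\dots+f^{(d)}$, where $f^{(e)}$ is homogeneous of degree $e$ in $y$ and $f^{(d)}\ne0$. Choose an acyclic set $A$ such that some monomial of $f^{(d)}$ involves only the variables in $F_A$.

Let $t$ be a new variable. The equations
$$\xi_i=t\,P_i(\xi)/y_i\quad(i\in A),\qquad \xi_i=x_i\quad(i\notin A)$$
have a solution in $k(x,y)[[t]]$, because their right-hand sides define a $t$-adic contraction. In the field $k(x,y)((t))$, put
$$\eta_i=y_i/t\quad(i\in A),\qquad \eta_i=P_i(\xi)/x_i\quad(i\notin A).$$
Then $\xi_i\eta_i=P_i(\xi)$ for all $i$.

The set $Z=\{i:\xi_i=0\}$ is contained in $A$. The field $k(\xi)$ contains $x_i$ for $i\notin A$, and it contains $y_i/t=P_i(\xi)/\xi_i$ for $i\in A\setminus Z$. These are $n-|Z|$ algebraically independent elements. By the Lemma, $Z$ is empty or closed. Since $A$ is acyclic, $Z$ is empty.

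We may therefore evaluate Laurent polynomials at $\xi$. This sends $x_i'$ to $\eta_i$, so $f(\xi,\eta)=0$. Multiplying by $t^d$ gives
$$\sum_{e=0}^d t^{d-e}f^{(e)}(\xi,t\eta)=0.$$
The entries of $(\xi_i,t\eta_i)$ are power series. Their constant terms are $(0,y_i)$ for $i\in A$ and $(x_i,0)$ for $i\notin A$. Setting $t=0$, we find that $f^{(d)}$ vanishes when the variables outside $F_A$ are set to zero. This contradicts the choice of $A$. ∎

### (b) The complex

Place $x_i$ at $e_i\in\mathbb R^n$ and $y_i$ at $-e_i$. This realizes $\Delta$ as
$$\{a\in\mathbb R^n:\ \|a\|_1=1\text{ and }\{i:a_i<0\}\text{ is acyclic}\}.$$
If there is no closed set, this is the boundary of the cross-polytope. Otherwise it is the part of that boundary where
$$h(a):=\min_{C\text{ closed}}\ \max_{i\in C}a_i\ \ge\ 0.$$
Adding $s$ to every coordinate of $a$ adds $s$ to $h(a)$. Hence
$$a\longmapsto(a_1-a_n,\dots,a_{n-1}-a_n,h(a))$$
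is a homeomorphism of $\mathbb R^n$, with inverse $(b,s)\mapsto(b,0)+(s-h(b,0))(1,\dots,1)$. It commutes with positive scaling, so it induces a homeomorphism of the sphere of rays. This takes $\Delta$ onto a closed hemisphere, so $\Delta$ is an $(n-1)$-ball.

Recall that a complex is vertex-decomposable if it is a simplex, or if it has a vertex whose link and deletion are vertex-decomposable and no face of the link is a facet of the deletion.

Let $\mathcal F$ be any nonempty family of subsets of a finite set $I$ that is stable under taking subsets. Let $\Delta(I,\mathcal F)$ have the facets $\{y_i:i\in A\}\cup\{x_i:i\in I\setminus A\}$ for $A\in\mathcal F$. We show by induction on $|\mathcal F|$ that it is vertex-decomposable.

If $\mathcal F=\{\varnothing\}$, it is a simplex. Otherwise pick $\{i\}\in\mathcal F$. The link and deletion of $y_i$ are
$$\Delta\bigl(I\setminus\{i\},\{A\setminus\{i\}:i\in A\in\mathcal F\}\bigr)\quad\text{and}\quad\Delta\bigl(I,\{A\in\mathcal F:i\notin A\}\bigr).$$
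Both families are smaller than $\mathcal F$. The facets of the link have $|I|-1$ elements and those of the deletion have $|I|$, so the induction is complete. ∎

### (c) Cohen–Macaulayness

Let $N\ge1$ exceed the degrees of all the $P_i$ and of all entries of the matrices $M^C$. Put $z_i=y_i-x_i^N$, so that $R[x,y]=R[x,z]$ and $z_i$ maps to $\theta_i$. Give $x_i$ weight $1$, and give $y_i$ and $z_i$ weight $N$. Let $L_{\le d}$ be the image in $L$ of the polynomials of weight at most $d$.

In the variables $x,z$ we have
$$f_i=x_i^{N+1}+\cdots,\qquad g_C=x_C^N+\cdots,$$
where each omitted term has smaller $x$-degree than the displayed term, and no larger weight. By repeated reduction, $L_{\le d}$ is spanned by the monomials $z^bx^c$ of weight at most $d$ with $b\in\mathbb Z_{\ge0}^n$ and
$$c\in E:=\bigl\{c\in\{0,\dots,N\}^n:\ \{i:c_i=N\}\text{ is acyclic}\bigr\}.$$
Apply to each factor of such a monomial the rule
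$$z_i^{b_i}x_i^{c_i}\longmapsto\begin{cases}x_i^{Nb_i+c_i}&\text{if }c_i<N,\\ y_i^{b_i+1}&\text{if }c_i=N.\end{cases}$$
This is a weight-preserving bijection from our finite spanning family to the standard monomials of weight at most $d$. By (a), those are linearly independent in $L_{\le d}$. So the spanning family has at most $\dim_k(L_{\le d}\otimes_Rk)$ members, and is therefore linearly independent.

This holds for every $d$, so the elements $\theta^bx^c$ with $c\in E$ form an $R$-basis of $L$. Taking $c=0$ shows that the $\theta_i$ are algebraically independent. Thus $\{x^c:c\in E\}$ is a basis of $L$ over the polynomial ring $R[\theta]$. The last assertion follows from (T1). ∎

### (d) Normality

**Over a field.** Suppose first that $R=k$. By (c) and (T3), it suffices to show that $L_{\mathfrak p}$ is regular for each prime $\mathfrak p$ of height one. Let $\kappa$ be its residue field, and let $\xi_i,\eta_i\in\kappa$ be the images of $x_i,x_i'$. Since $L$ has fraction field $k(x)$, (T2) gives $\operatorname{trdeg}_k\kappa=n-1$.

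It is enough to find $h_1,\dots,h_n\in K$ whose gradients at $(\xi,\eta)$ are linearly independent. Indeed, by (T2) the localization $(O,\mathfrak m)$ of $k[x,y]$ at the preimage of $\mathfrak p$ is regular of dimension $n+1$. Elements of $\mathfrak m^2$ have zero gradient at $(\xi,\eta)$, so such $h_i$ are independent in $\mathfrak m/\mathfrak m^2$. The maximal ideal of $L_{\mathfrak p}=O/KO$ is then principal.

Let $Z=\{i:\xi_i=0\}$. For $i\notin Z$ we have $\eta_i=P_i(\xi)/\xi_i\in k(\xi)$. So there is a set $A\subseteq Z$ such that $(\eta_i)_{i\in A}$ is a transcendence basis of $\kappa$ over $k(\xi)$. By (2.1),
$$D_A(M)\text{ is nonzero at }(\xi,\eta)\text{ for every }A\times A\text{ matrix }M\text{ over }k[x].\tag{3.1}$$
By the Lemma,
$$n-1=\operatorname{trdeg}_kk(\xi)+|A|\le n-|Z|+|A|.$$
This leaves two cases.

- $Z=A$. Take $h_i=f_i$ for all $i$.
- $Z=A\sqcup\{r\}$. Then equality holds in the Lemma, so $Z$ is closed. Take $h_r=g_Z$, and $h_i=f_i$ for $i\ne r$.

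Consider the Jacobian determinant of $h_1,\dots,h_n$ with respect to the $n$ variables $x_i$ ($i\in A$) and $y_j$ ($j\notin A$). In both cases, each $y_j$ with $j\notin A$ occurs only in $h_j$. So the determinant is, up to sign,
$$D_A\bigl((\partial P_i/\partial x_j)_{i,j\in A}\bigr)\cdot\prod_{j\notin A}\frac{\partial h_j}{\partial y_j}.$$
Evaluate this at $(\xi,\eta)$. The first factor is nonzero by (3.1). For $j\notin Z$, the factor $\partial h_j/\partial y_j=x_j$ takes the value $\xi_j\neq0$. In the second case there is one more factor,
$$\partial g_Z/\partial y_r=D_A\bigl((M^Z_{ij})_{i,j\in A}\bigr),$$
which is nonzero by (3.1). The gradients are therefore independent, and $L$ is normal.

**Over a Noetherian normal domain.** This step is not needed for the results of [MRZ]. The closed sets over $R$ and over $k$ are the same, so $L$ and $L_k$ have the same standard basis.

Let $u\ne0$ in $k(x)$ be integral over $L$. By the field case, $u\in L_k$. Since $L[u]$ is a finite $L$-submodule of $L_k$, some nonzero $c\in R$ satisfies $cu^m\in L$ for all $m\ge0$.

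Let $\lambda\mu$ be the leading term of the standard expansion of $u$, with $\lambda\in k$ and $\mu$ a monomial. The monomial $\mu^m$ is standard, and division only replaces monomials by smaller ones. So the standard expansion of $u^m$ has leading term $\lambda^m\mu^m$, and $c\lambda^m\in R$ for all $m$.

Thus $R[\lambda]\subseteq c^{-1}R$. As $R$ is Noetherian and normal, $\lambda\in R$. Now $u-\lambda\mu$ is integral over $L$ and has fewer terms, so $u\in L$ by induction. ∎

## 4. Specialization to cluster algebras

Let the $P_i$ come from an ice quiver $Q$, and take $R=\mathbb Z$.

**Closed sets.** A polynomial lies in an ideal generated by variables exactly when each of its monomials does. So a nonempty set $C$ is closed exactly when each of its vertices is unfrozen and has both an in-neighbour and an out-neighbour in $C$.

The vertex set of a directed cycle of unfrozen vertices is therefore closed. Conversely, by following arrows, we find such a cycle in every closed set. Hence the minimal closed sets are the vertex sets of the vertex-minimal directed cycles of unfrozen vertices. In particular, there is no closed set exactly when $Q$ is acyclic.

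**Cycle relations.** Let $v_1\to\dots\to v_m\to v_1$ be a directed cycle of unfrozen vertices. Then $m\ge3$. Take indices modulo $m$, and put
$$a_i=p^+_{v_i}/x_{v_{i+1}},\qquad b_i=p^-_{v_i}/x_{v_{i-1}}.$$
These are monomials, and $P_{v_i}=a_ix_{v_{i+1}}+b_ix_{v_{i-1}}$. Let $M$ have the entries $M_{i,i+1}=a_i$ and $M_{i,i-1}=b_i$, and zeros elsewhere. As in Section 2, $\det(\operatorname{diag}(y_{v_i})-M)$ lies in $K$. For a vertex-minimal cycle with vertex set $C$, we take this determinant as $g_C$.

A permutation of $\mathbb Z/m$ that moves each element by at most one step is either a product of disjoint adjacent transpositions or one of the two one-step rotations. So the determinant equals
$$\sum_{\substack{S\subseteq\mathbb Z/m\\ S\cap(S+1)=\varnothing}}(-1)^{|S|}\prod_{i\in S}\frac{p^+_{v_i}p^-_{v_{i+1}}}{x_{v_i}x_{v_{i+1}}}\prod_{i\notin S\cup(S+1)}y_{v_i}\;-\;\prod_{i=1}^m\frac{p^+_{v_i}}{x_{v_i}}\;-\;\prod_{i=1}^m\frac{p^-_{v_i}}{x_{v_i}}.$$
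This is exactly the cycle polynomial of [MRZ]. The Theorem thus gives statements (1)–(4) of the introduction.

**Skew-symmetrizable matrices.** The argument above used only that $Q$ has no loops or 2-cycles and that, for unfrozen $i,j$,
$$i\to j\iff x_j\mid p_i^+\iff x_i\mid p_j^-.$$
For a skew-symmetrizable exchange matrix $B$, one has $p_i^\pm=\prod_jx_j^{\max(\pm B_{ji},0)}$. These properties hold if we draw an arrow $i\to j$ whenever $B_{ji}>0$. So this case is covered as well.

**Change of base.** For a field $\mathbb K$, the arXiv version of [MRZ] identifies $L_{\mathbb Z}\otimes\mathbb K$ with $L_{\mathbb K}$. Each $P_i$ has the same monomials over $\mathbb K$ as over $\mathbb Z$, unless $\operatorname{char}\mathbb K=2$ and $i$ is an isolated unfrozen vertex, where $P_i=2$. Outside this case the closed sets agree, and (a) shows that the two algebras coincide.

In the exceptional case, $L_{\mathbb K}$ is still normal and Cohen–Macaulay by the Theorem. The algebra $L_{\mathbb Z}\otimes\mathbb K$ still satisfies (1)–(3), because the bases in (a) and (c) survive base change. It need not be normal: a single unfrozen vertex gives $\mathbb K[x,y]/(xy)$. So in this case (4) must be read as a statement about $L_{\mathbb K}$.

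## Sources of ideas

The statements (1)–(4), and the idea of sorting points by which $x_i$ vanish, are from [MRZ]. The relation $g_C$ comes from the classical determinant trick. Similar determinants appear for linear exchange polynomials in [LP]. The homeomorphism in (b) is close in spirit to the starshaped realization of Bier spheres in [JTZ]. The basis in (c) is a weighted analogue of the basis of a shellable face ring over a system of parameters [KK]. No result of these papers is used in the proofs.
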